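# Global Stability of Maxwellians for the One-species Vlasov–Maxwell–Landau System on the Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Global stability of Maxwellians for the Vlasov–Maxwell–Landau system with Coulomb collisions has remained open in one space dimension, where the field decays too slowly for the known weighted energy methods. We solve this problem for the one-species system. Perturbations that are small in $H^1_x$, with polynomial weights in velocity, generate unique global solutions which converge to equilibrium. The only low-frequency hypothesis is that the magnetic vector potential is bounded, and the bound need not be small. We also show that this potential is asymptotic to a solution of the biharmonic heat equation, so that magnetic flux spreads on the scale $t^{1/4}$. The energy estimate uses no decay rate. It rests on a phase-space weight, built from the canonical momentum and the local entropy, which prevents electrons from running away, and on the resonant damping of short electromagnetic waves.

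## 1. Introduction

### 1.1. Description of the Problem

Electrons that undergo Coulomb collisions and move in their own electromagnetic field are governed by the Vlasov–Maxwell–Landau (VML) system. For a planar plasma on a uniform background of ions, with all physical constants set to one, it reads

$$
\begin{cases}
\partial_tF+v_1\partial_xF+(E+v\times B)\cdot\nabla_vF=Q(F,F),\\[1mm]
\partial_tE-\nabla\times B=-\int vF\,dv,\qquad \partial_xE_1=\int F\,dv-1,\\[1mm]
\partial_tB+\nabla\times E=0,\qquad B_1=0 .
\end{cases}\tag{1.1}
$$

Here $F(t,x,v)\ge0$, $x\in\mathbb R$, $v\in\mathbb R^3$ and $\nabla=(\partial_x,0,0)$. The initial data $(F_0,E_0,B_0)$ are subject to

$$
\partial_xE_{0,1}=\int F_0\,dv-1,\qquad B_{0,1}=0. \tag{1.2}
$$

The collision operator is

$$
Q(f,f')=\nabla_v\cdot\big[(\Phi*f)\nabla_vf'-\beta_ff'\big],\qquad
\Phi(z)=\frac1{|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big),\qquad \beta_f=-\frac{2z}{|z|^3}*f. \tag{1.3}
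$$

In three space dimensions the theory near Maxwellians is well developed. Guo treated the Landau equation [17], the hard-sphere Vlasov–Maxwell–Boltzmann (VMB) system [18] and the Vlasov–Poisson–Landau system [19] on the torus. In $\mathbb R^3$, the two-species VML system was solved by Duan [11], Lei–Zhao [21] and Wang [28]; see Cao–Deng–Li [5] for polynomial tails. For one species, Duan [10] and Li–Yang–Zhong [22] found that the field is dissipated more weakly. Estimates uniform in the Knudsen number for the one-species VMB system are due to Wu–Zhou–Gong–Xu [29] for cutoff hard potentials and to Liu–Xu–Zhou [25] without cutoff. In [11, 21, 25, 28, 29], the velocity growth caused by the Lorentz force is compensated by time decay of the field.

Much less is known on the line. Duan–Yang–Yu studied wave patterns for the Landau equation [12] and for an electrostatic ion model [13]. Li–Yang–Zhong [23] obtained global solutions of the two-species VMB system for hard spheres. For Coulomb collisions, the closest result is that of Wang–Xu–Yang–Zhong [27]. They justified the fluid limit of the two-species VML system to a rarefaction wave on finite time intervals, and identified the lack of dissipation for the highest derivatives of the field as one obstacle to a global result.

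We know of no global-in-time stability theorem for the planar VML system with Coulomb collisions. This paper proves one for (1.1) and determines the large-time profile of the magnetic flux.

### 1.2. Reformulation of the Problem

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, and set

$$
h=F-\mu,\quad g=\partial_xh,\quad Z=E+v\times B,\quad \mathcal T_0=\partial_t+v_1\partial_x,\quad \mathcal T=\mathcal T_0+Z\cdot\nabla_v .
$$

The kinetic equation becomes

$$
\mathcal Th=E\cdot v\mu+\mathcal Lh+Q(h,h),\qquad \mathcal Lf=Q(\mu,f)+Q(f,\mu). \tag{1.4}
$$

With the constant $\Lambda$ of Lemma A.3, we write $\mathcal L=\mathcal L_0+\mathcal K$, where

$$
\mathcal L_0f=Q(\mu,f)-\Lambda\mu f,\qquad \mathcal Kf=Q(f,\mu)+\Lambda\mu f .
$$

Following [26], let $M$ be the local Maxwellian with the same mass, momentum and energy as $F$, and put $G=F-M$. Let $\mathbf P_Mf$ be the element of $M\cdot\operatorname{span}\{1,v,|v|^2\}$ with the same five moments as $f$, and let $\mathbf P=\mathbf P_\mu$. We write

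$$
\mathbf Ph=\Big(a+b\cdot v+c\,\frac{|v|^2-3}2\Big)\mu,\qquad U=(a,b,c),\qquad n=1+a,\qquad u=b/n .
$$

For any vector $v$ put $v_\perp=(0,v_2,v_3)$. Define the vector potential by

$$
A_0(x)=\int_0^x(0,B_{0,3},-B_{0,2})\,dx',\qquad A(t)=A_0-\int_0^tE_\perp\,ds .
$$

Then $B=(0,-\partial_xA_3,\partial_xA_2)$, and the Maxwell equations take the form

$$
\partial_tA=-E_\perp,\qquad \partial_tE=-\partial_x^2A-b,\qquad \partial_xE_1=a. \tag{1.5}
$$

Since $(v\times B)_\perp=-v_1\partial_xA$, we have

$$
\mathcal T(v_\perp+A)=0,\qquad \mathcal T|v|^2=2E\cdot v. \tag{1.6}
$$

### 1.3. Notations

We fix a weight exponent $\ell\ge10$. The constants $C$, and those implicit in $\lesssim$, $\approx$ and $O(\cdot)$, depend only on $\ell$. We abbreviate $r=\langle v\rangle=(1+|v|^2)^{1/2}$ and $\sigma=\Phi*\mu$. We write $\langle f,f'\rangle=\int ff'\,dv$ and $\langle f,f'\rangle_\mu=\int ff'\mu^{-1}dv$.

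The polynomially weighted norms are

$$
|f|_k=\|r^kf\|_{L^2_v},\qquad |f|_{\sigma,k}^2=\int r^{2k}\big(\sigma\nabla_vf\cdot\nabla_vf+r^{-3}f^2\big)dv,\qquad
|R|_{*,k}=\sup_{\phi\in C_c^\infty}\frac{|\langle R,r^{2k}\phi\rangle|}{|\phi|_{\sigma,k}} .
$$

With $\tilde f=\mu^{-1/2}f$, the Gaussian norms are

$$
|f|_\mu=|\tilde f|_0,\qquad |f|_{\sigma,\mu}^2=\int\big(\sigma\nabla_v\tilde f\cdot\nabla_v\tilde f+r^{-1}\tilde f^2\big)dv .
$$

Up to constants, the three polynomial norms increase with $k$, and

$$
|f|_{k-3/2}+|\nabla_vf|_{k-3/2}\lesssim|f|_{\sigma,k}\lesssim|f|_{\sigma,\mu},\qquad |R|_{*,k}\le|R|_{k+3/2}. \tag{1.7}
$$

Double bars denote the $L^2_x$ norms of these quantities, and $\|\cdot\|$ is the norm of $L^2_x$. A hat denotes the Fourier transform in $x$, with dual variable $\xi$.

The space $\mathcal Z_k$ consists of the functions on $[0,T]$ which are continuous for $\|\cdot\|_k$ and satisfy

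$$
\|f\|_{\mathcal Z_k}^2=\sup_{[0,T]}\|f\|_k^2+\int_0^T\|f\|_{\sigma,k}^2\,dt<\infty .
$$

A *solution on $[0,T]$* is a distributional solution of (1.1) with $h\in\mathcal Z_{\ell+6}$, $g\in\mathcal Z_\ell$ and $(E,B)\in C([0,T];H^1)$.

### 1.4. Main Results

The instant energy, the dissipation rate and the amplitude of a solution are

$$
\begin{aligned}
\mathcal E(t)&=\|h\|_{\ell+6}^2+\|g\|_\ell^2+\|(E,B)\|_{H^1}^2,\\
\mathcal D(t)&=\|G\|_{\sigma,\ell+6}^2+\|g\|_{\sigma,\ell}^2+\|\partial_xE\|_{H^{-1/2}}^2+\|\partial_x^2B\|_{H^{-3/2}}^2,\\
\mathfrak m(t)&=\sup_x\big(|h|_\ell+|E|+|B|\big).
\end{aligned}
$$

The first result is global existence and stability.

**Theorem 1.1.** *Let $\ell\ge10$ and $N_0>0$. There is $\delta=\delta(\ell,N_0)>0$ with the following property. If $F_0\ge0$, (1.2) holds, and*

$$
\mathcal E(0)\le\delta^2,\qquad \|A_0\|_{L^\infty}\le N_0,
$$

*then (1.1) has a unique global solution. It satisfies $F\ge0$ and*

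$$
\sup_{t\ge0}\mathcal E(t)+\int_0^\infty\mathcal D(t)\,dt\le C\mathcal E(0),\qquad \sup_{t\ge0}\|A(t)\|_{L^\infty}\le CN_0+1. \tag{1.8}
$$

The second result describes the large-time behavior. Let $\nu>0$ be the viscosity coefficient defined in Lemma A.5, and let

$$
K(t,x)=\frac1{2\pi}\int_{\mathbb R}e^{ix\xi-\nu t\xi^4}d\xi=t^{-1/4}K(1,t^{-1/4}x)
$$

be the fundamental solution of $\partial_t+\nu\partial_x^4$.

**Theorem 1.2.** *The solution of Theorem 1.1 satisfies $\mathfrak m\in L^5(0,\infty)$ and*

$$
\lim_{t\to\infty}\mathfrak m(t)=0,\qquad \lim_{t\to\infty}\|A(t)-K(t)*A_0\|_{L^\infty}=0. \tag{1.9}
$$

*If $B_0\in L^1$ and $A_\pm=A_0(\pm\infty)$, then*

$$
\lim_{t\to\infty}\ \sup_x\Big|A(t,x)-A_--(A_+-A_-)\int_{-\infty}^{x/t^{1/4}}K(1,z)\,dz\Big|=0. \tag{1.10}
$$

**Remark 1.3.** The hypothesis on $A_0$ holds whenever $\|B_0\|_{L^1}\le N_0$. Fields of the form $B_0=L^{-1}\bar B(x/L)$, with $L$ large, show that the total magnetic flux can be arbitrarily large. No $L^1$ or negative Sobolev condition is imposed on $F_0-\mu$ or $E_0$ beyond the constraint (1.2), and no velocity derivative of $F_0$ is needed.

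**Remark 1.4.** If $F_0$ is even in $v_\perp$ and $E_{0,\perp}=B_0=0$, uniqueness gives $E_\perp=B=0$ for all time. The theorems then apply to the one-dimensional Vlasov–Poisson–Landau system for electrons. We do not treat two species, a nonzero $B_1$, or rates of convergence.

### 1.5. Difficulties and Innovations

#### 1.5.1. Acceleration of fast electrons

The friction on an electron of speed $V$ is of order $V^{-2}$. A persistent field, however weak, can therefore accelerate fast electrons indefinitely. This is the runaway effect [9]; see He–Höfer–Ji–Winter [20] for a rigorous study with an external field.

Time-dependent Gaussian weights, as in [11, 14], handle the field through inequalities such as $|E|r\le\eta r^{-1}+C_\eta|E|^{3/2}r^2$. This requires $\int\|E\|_{L^\infty}^{3/2}dt<\infty$. For one species on the line, long plasma waves are damped only diffusively. One expects $\|E\|_{L^\infty}\sim t^{-1/2}$, and the integral then diverges.

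We use two geometric facts instead. By (1.6), $v_\perp$ changes by a bounded amount along characteristics, so a fast electron can gain substantial speed only while $|v_1|$ is comparable to $|v|$. Such an electron is stopped after a distance of order $V^4$. Over that distance a square-integrable field does work of order $\|E\|V^2$, which is a small fraction of the kinetic energy. The Coulomb interaction is exactly critical for this balance.

Proposition 2.4 turns these heuristics into a weight $W(t,x,v)\approx r^{2k}$. It contains the relative entropy lying to the left of the particle, in the spirit of Glimm's interaction potential [16] and Alinhac's ghost weight [1]. The invariance of $v_\perp+A$ is a classical tool for collisionless plasmas [15].

#### 1.5.2. The highest derivative of the field

The differentiated equation produces terms such as $\int(b\times\partial_xB)\cdot\partial_xb\,dx$. In three dimensions $\|b\|_{L^\infty}$ is controlled by the dissipation, but on the line it is not. We recover half a derivative from each of the other two factors.

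Velocity moments gain half a derivative by an averaging lemma of the type in [2], which we prove by the method of [3]. The field gains half a derivative over its usual dissipation because electrons with $v_1=\pm1$ resonate with light waves. The corresponding damping rate $|\xi|^{-1}$ was found spectrally for the linearized hard-sphere system in [22]. We obtain it for the nonlinear Coulomb problem by a multiplier argument.

To combine these gains with the weight $W$, we split the unknowns into Gaussian and polynomial parts, as in [4, 6]. The Lorentz commutator is absorbed by lowering the weight with the derivative, as in [19, 29].

#### 1.5.3. Boundedness of the vector potential

The construction of $W$ requires $A\in L^\infty$, which the energy does not provide. We test the conservation law for canonical momentum against the biharmonic heat kernel in the mass coordinate $x+E_1$. This gives both the bound and the asymptotic profile.

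Section 2 contains the a priori estimates. Theorems 1.1 and 1.2 are proved in Sections 3 and 4. The Appendix collects the collision estimates and the linear theory.

## 2. The a Priori Estimates

Fix $N\ge1$. In this section $(h,E,B)$ is a solution on $[0,T]$, $T<\infty$, and

$$
X^2=\sup_{[0,T]}\mathcal E+\int_0^T\mathcal D\,dt,\qquad \varrho=\mathcal E(0)^{1/2}+X^2 .
$$

We make the a priori assumption

$$
X\le\delta_0,\qquad \sup_{[0,T]}\|A\|_{L^\infty}\le N, \tag{2.1}
$$

where $\delta_0=\delta_0(\ell,N)\le1$ is sufficiently small. In particular $\varrho\le2X$. Our goal is the following statement.

**Proposition 2.1.** *Under (2.1),*

$$
X^2\le C\mathcal E(0),\qquad \sup_{[0,T]}\|A\|_{L^\infty}\le\|K(1)\|_{L^1}\|A_0\|_{L^\infty}+CNX .
$$

### 2.1. Basic Identities and Inequalities

Near $U=0$, $M$ is a smooth function of $U$ with values in the Schwartz class, and $\partial M=\mathbf P_M\partial F$ for $\partial=\partial_t,\partial_x$. Thus $\partial_xG=(\mathbf I-\mathbf P_M)g$ and, in every Schwartz seminorm,

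$$
M-\mu=O(|U|),\qquad M-\mu-\mathbf Ph=O(|U|^2),\qquad(\mathbf P_M-\mathbf P)f=O(|U||f|_4). \tag{2.2}
$$

**Lemma 2.2.** *Let $U'$ be a component of $U$ and $E'$ a component of $(E,B)$. Then*

$$
\mathfrak m\lesssim X,\qquad \sup_x|h|_\ell^2\lesssim X\mathcal D^{1/2},\qquad \mathfrak m^5\lesssim N^3\mathcal D, \tag{2.3}
$$

$$
\sup_x|G|_{\sigma,\ell+3}+\|\partial_xG\|_{\sigma,\ell}+\|\partial_xU\|+\|a\|\lesssim\mathcal D^{1/2}, \tag{2.4}
$$

$$
\|U'\partial_xE'\|_{H^{-1/2}}+\|\partial_x(U'E')\|_{H^{-1/2}}\lesssim X\mathcal D^{1/2}. \tag{2.5}
$$

*Proof.* The first bound is the Sobolev inequality. Integration in $x$ also gives

$$
\sup_x|h|_\ell^2\le2\|h\|_{\ell+3/2}\|g\|_{\ell-3/2},\qquad \sup_x|G|^2_{\sigma,\ell+3}\le2\|G\|_{\sigma,\ell+6}\|\partial_xG\|_{\sigma,\ell}.
$$

Since $\|a\|\lesssim\|\partial_xE_1\|_{H^{-1/2}}+\|\partial_xa\|$, we obtain (2.4) and the second bound in (2.3).

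Write $f=f^{\rm lo}+f^{\rm hi}$, using a smooth cutoff at $|\xi|\approx1$. Then

$$
\|E^{\rm lo}\|_{L^\infty}^2+\|(E,B)^{\rm hi}\|_{L^\infty}^2\lesssim\|E\|\|\partial_xE^{\rm lo}\|+\|(E,B)\|_{H^1}\|(E,B)^{\rm hi}\|_{H^{1/2}}\lesssim X\mathcal D^{1/2}.
$$

Splitting once more at a frequency $s>0$ gives $\|B^{\rm lo}\|_{L^\infty}\lesssim sN+s^{-3/2}\|\partial_x^2B^{\rm lo}\|$. Optimizing in $s$ yields $\|B^{\rm lo}\|_{L^\infty}^5\lesssim N^3\mathcal D$, which completes (2.3).

Multiplication by an $H^1$ function is bounded on $H^{\pm1/2}$. This gives the first bound in (2.5) for $E$ and $B^{\rm hi}$. For $B^{\rm lo}$, use

$$
\|U\|_{L^\infty}\|\partial_xB^{\rm lo}\|\lesssim\|U\|_{L^\infty}\|B\|^{1/2}\|\partial_x^2B^{\rm lo}\|^{1/2}\lesssim X\mathcal D^{1/2}.
$$

The second bound in (2.5) follows by the product rule. ∎

Taking moments of (1.1) gives

$$
\begin{aligned}
&\partial_ta+\partial_xb_1=0,\qquad \partial_tc+\tfrac13\langle v_1(|v|^2-3),g\rangle=\tfrac23E\cdot b,\\
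&\partial_tb+\nabla(a+c)+\langle v_1v,(\mathbf I-\mathbf P)g\rangle=E+aE+b\times B .
\end{aligned}\tag{2.6}
$$

**Lemma 2.3.** *With $[v_1,\mathbf P]=v_1\mathbf P-\mathbf Pv_1$,*

$$
\mathcal TG=\mathcal LG+Q(h,G)-[v_1,\mathbf P]g+S_0, \tag{2.7}
$$

$$
\mathcal Tg=\mathcal Lg+Q(h,g)+\partial_xE\cdot v\mu+\sum_iY_i(t,x)\psi_i(v)\mu+S_1. \tag{2.8}
$$

*The sum is finite, the $\psi_i$ are fixed polynomials of degree at most three, $Y_i\in L^\infty_tL^2_x$, and*

$$
\|S_0\|_{*,\ell+6}\lesssim\mathfrak m\mathcal D^{1/2},\qquad \|S_1\|_{*,\ell}+\|Y_i\|_{H^{-1/2}}\lesssim X\mathcal D^{1/2}. \tag{2.9}
$$

*Moreover, there are functions $e,q$ of $(t,x)$ such that*

$$
\partial_te+\partial_xq=\Big\langle v_1\frac{\mathbf P_Mg}{M},G\Big\rangle,\qquad \tfrac12|E|^2\le e\approx|(U,E,B)|^2,\qquad|q|\lesssim e+|G|_5^2. \tag{2.10}
$$

*Proof.* If $\phi$ is a collision invariant, then $Z\cdot\nabla_v\phi$ is affine in $v$. Hence $\mathbf P_M(Z\cdot\nabla_vG)=0$. Also, $Z\cdot\nabla_vM$ lies in the range of $\mathbf P_M$. Applying $\mathbf P_M$ to (1.1) therefore gives $\partial_tM+Z\cdot\nabla_vM=-\mathbf P_M(v_1g)$, that is,

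$$
\mathcal TM=[v_1,\mathbf P_M]g. \tag{2.11}
$$

As $Q(M,M)=0$, we get (2.7) with

$$
S_0=Q(G,M-\mu)-[v_1,\mathbf P_M-\mathbf P]g .
$$

Differentiating (1.4) gives (2.8) with

$$
\sum_iY_i\psi_i\mu=-\partial_xZ\cdot\nabla_v\mathbf Ph,\qquad S_1=Q(g,G+M-\mu)-\partial_xZ\cdot\nabla_v\big(G+M-\mu-\mathbf Ph\big).
$$

Each $Y_i$ has the form $U'\partial_xE'$. By (2.2) and Lemma A.2, $|S_0|_{*,\ell+6}\lesssim|U|(|G|_4+|g|_5)$ and

$$
\|S_1\|_{*,\ell}\lesssim\|g\|_4\sup_x\big(|G|_{\sigma,\ell+1}+|U|\big)+\|\partial_x(E,B)\|\sup_x\big(|G|_{\sigma,\ell+3}+|U|^2\big).
$$

Since $\|g\|_4\lesssim\min(X,\mathcal D^{1/2})$, Lemma 2.2 gives (2.9).

Finally, $\varphi=\log(M/\mu)$ is a collision invariant with $\partial_x\varphi=\mathbf P_Mg/M$. By (2.11), $\langle\varphi,\mathcal TM\rangle=-\langle v_1\varphi,\partial_xG\rangle$. Integration by parts gives $\langle\varphi,Z\cdot\nabla_vM\rangle=-E\cdot b$. Adding the energy law of (1.5), we obtain (2.10) with

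$$
\begin{aligned}
e&=\langle1,M\varphi-M+\mu\rangle+\tfrac12|(E,B)|^2,\\
q&=\langle v_1,M\varphi-M+\mu\rangle+\langle v_1\varphi,G\rangle+E\cdot\partial_xA .
\end{aligned}
$$

The bounds on $e$ and $q$ follow by Taylor expansion in $U$. ∎

### 2.2. Construction of the Weight Function

Let $\eta_0$ be the small constant of Lemma A.4.

**Proposition 2.4.** *Let $k\in\{\ell,\ell+6\}$. Under (2.1) there is a weight $W=r^{2k}e^{\Theta}$, with $\Theta(t,x,v)$ Lipschitz for $v$ in bounded sets, such that*

$$
|\Theta|+r|\nabla_v\Theta|\le\eta_0,\qquad \mathcal TW\le\big(\eta_0r^{-3}+\gamma(t)\big)W,\qquad\gamma\ge0,\quad\int_0^T\gamma\,dt\le1 .
$$

*Proof.* We choose a small $\epsilon\in(0,\frac14)$, then a large $\lambda$, and finally $\delta_0$.

*Step 1. The accumulated entropy.* Put $\Gamma(t,x)=\int_{-\infty}^xe(t,x')\,dx'$. By (2.10) and (2.4), $\Gamma$ is Lipschitz and, for some $C_0=C_0(\ell)$,

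$$
0\le\Gamma\lesssim X^2,\qquad\partial_x\Gamma=e,\qquad|\partial_t\Gamma|\le C_0(e+\mathcal D). \tag{2.12}
$$

*Step 2. An angular variable.* Put $p=v_\perp+A$ and $y=\log(r/\langle p\rangle)$. By (1.6),

$$
\mathcal Ty=\mathcal T\log r=r^{-2}E\cdot v. \tag{2.13}
$$

In particular, $B$ does not appear. Let $r_0=\max\{16N/\epsilon,\,4C_0/\sqrt\epsilon\}$. We claim that for $r\ge r_0$,

$$
y\ge-\epsilon;\qquad y\ge\tfrac\epsilon2\ \Rightarrow\ |v_1|\ge\tfrac12\sqrt\epsilon\,r;\qquad y\le2\epsilon\ \Rightarrow\ r|\nabla_vy|\lesssim\sqrt\epsilon. \tag{2.14}
$$

Indeed, $s=\langle v_\perp\rangle/r\le1$ satisfies $v_1^2=(1-s^2)r^2$ and $|e^{-y}-s|\le\epsilon/16$. This gives the first assertion. If $y\ge\epsilon/2$, then $s\le1-\epsilon/4$, which gives the second. If $y\le2\epsilon$, then $s\ge1-3\epsilon$, so $|v-p|\le|v_1|+N\lesssim\sqrt\epsilon\,r$. The third assertion follows from

$$
\nabla_vy=\frac{v-p}{r^2}+(1-e^{2y})\frac p{r^2}.
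$$

*Step 3. Definition of the weight.* Choose smooth functions $\omega,\chi,\vartheta$ such that:

- $\omega(y)=y$ for $y\le\epsilon$, $0\le\omega'\le1$, and $\omega'=0$ for $y\ge2\epsilon$;
- $0\le\chi\le1$, $\chi=0$ for $y\le\epsilon/2$, $\chi=1$ for $y\ge\epsilon$, and $|\chi'|\lesssim\epsilon^{-1}$;
- $0\le\vartheta\le1$, $\vartheta=0$ on $[0,1]$, and $\vartheta=1$ on $[2,\infty)$.

Set

$$
\Theta=-\vartheta(r/r_0)\Big[2k\,\omega(y)+\lambda\operatorname{sgn}(v_1)\chi(y)^2\,\Gamma(t,x)\Big].
$$

By (2.14), $\vartheta\chi$ vanishes near $v_1=0$, so $\Theta$ has the stated regularity. The functions $\omega'$ and $\chi'$ vanish for $y\ge2\epsilon$. Hence

$$
|\Theta|+r|\nabla_v\Theta|\lesssim\sqrt\epsilon+\lambda\epsilon^{-1/2}X^2 .
$$

We fix $\epsilon$ so that the first term contributes at most $\eta_0/2$. The second does the same once $\delta_0$ is small.

*Step 4. The transport inequality.* For $r\ge2r_0$, (2.13) gives

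$$
\mathcal T\log W=\Big[2k(1-\omega')-2\lambda\operatorname{sgn}(v_1)\chi\chi'\Gamma\Big]\frac{E\cdot v}{r^2}-\lambda\chi^2\Big[|v_1|e+\operatorname{sgn}(v_1)\partial_t\Gamma\Big].
$$

We have $0\le1-\omega'\le\chi$, and $2\lambda|\chi'|\Gamma\le1$ for small $\delta_0$. On the support of $\chi$ we have $|v_1|-C_0\ge\frac14\sqrt\epsilon\,r$. Using (2.12), $e\ge|E|^2/2$ and Young's inequality, we get

$$
\mathcal T\log W\le(2k+1)\frac{\chi|E|}r-\frac{\lambda\sqrt\epsilon}8\,r\chi^2|E|^2+C_0\lambda\mathcal D\le\frac{2(2k+1)^2}{\lambda\sqrt\epsilon}\,r^{-3}+C_0\lambda\mathcal D .
$$

Fix $\lambda$ so that the coefficient of $r^{-3}$ is at most $\eta_0$.

For $r\le2r_0$, (2.12) and (2.13) give $|\mathcal T\log W|\le C_1(X+\mathcal D)$, where $C_1\ge C_0\lambda$ depends only on $\ell$ and $N$. It remains to take $\gamma=C_1\mathcal D$ and to require $C_1\delta_0\le\eta_0(2r_0)^{-3}$ and $C_1\delta_0^2\le1$. ∎

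### 2.3. Weighted Energy Estimate

**Proposition 2.5.** *Under (2.1),*

$$
\sup_{[0,T]}\mathcal E+\int_0^T\Big(\|G\|_{\sigma,\ell+6}^2+\|(\mathbf I-\mathbf P)g\|^2_{\sigma,\ell}+\|\partial_xG\|_{\sigma,\ell}^2\Big)dt\lesssim\varrho X .
$$

We begin with the gain of half a derivative for moments. Summing over the monomials $\psi(v)$ of degree at most three, put

$$
\mathcal M[f]^2=\sum_\psi\int_0^T\|\langle\psi,f\rangle\|_{H^{1/2}}^2\,dt .
$$

**Lemma 2.6.** *Let $f\in\mathcal Z_7$ solve $\mathcal T_0f=R+\sum_iY_i\psi_i\mu$, where the sum is finite and the $\psi_i$ are fixed polynomials. Then*

$$
\mathcal M[f]^2\lesssim\|f(0)\|_7^2+\int_0^T\Big(\|f\|_{\sigma,7}^2+\|R\|_{*,7}^2+\sum_i\|Y_i\|^2_{H^{-1/2}}\Big)dt .
$$

*Proof.* Since $|\langle\psi,f\rangle|\lesssim|f|_{\sigma,7}$, it suffices to treat $|\xi|\ge1$. Multiply the equation by $\psi$, integrate in $(v_2,v_3)$, and take the Fourier transform $(x,v_1)\to(\xi,\eta)$. The result is

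$$
(\partial_t-\xi\partial_\eta)\mathsf f=\mathsf R+\sum_i\hat Y_i\,m_i(\eta),
$$

with Schwartz functions $m_i$. The transform of $\langle\psi,f\rangle$ is $\mathsf f(t,\xi,0)$. By (1.7), and because $|r^{-14}\psi\,\phi(v_1)|_{\sigma,7}\lesssim\|\phi\|_{H^1(\mathbb R)}$,

$$
\|\mathsf f\|_{L^2_\eta}\lesssim|\hat f|_7,\qquad\|\eta\mathsf f\|_{L^2_\eta}\lesssim|\hat f|_{\sigma,7},\qquad\|\langle\eta\rangle^{-1}\mathsf R\|_{L^2_\eta}\lesssim|\hat R|_{*,7}.
$$

For almost every $\xi$, the function $\mathsf f$ is locally $H^1$ in $(t,\eta)$. Suppressing $\xi$, we have for almost every $t$ and $0\le s\le t$

$$
\mathsf f(t,0)=\mathsf f(t-s,\xi s)+\int_0^s\mathsf R(t-s',\xi s')\,ds'+\sum_i\int_0^s\hat Y_i(t-s')m_i(\xi s')\,ds' .
$$

Let $s_0=|\xi|^{-2/3}$. Take $s=t$ if $t\le2s_0$, and average over $s\in[s_0,2s_0]$ otherwise. We estimate the squared $L^2(0,T)$ norm of each term.

After the substitution $\eta=\xi s$, the first term contributes at most

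$$
|\xi|^{-1}\|\mathsf f(0)\|_{L^2_\eta}^2+(|\xi|s_0)^{-3}\|\eta\mathsf f\|^2_{L^2_{t,\eta}},\qquad\text{where }(|\xi|s_0)^{-3}=|\xi|^{-1}.
$$

Since $\int_0^{2s_0}\langle\xi s\rangle^2ds\lesssim1$, the Cauchy–Schwarz inequality bounds the second contribution by $C|\xi|^{-1}\|\langle\eta\rangle^{-1}\mathsf R\|^2_{L^2_{t,\eta}}$. Young's convolution inequality bounds the third by $C|\xi|^{-2}\sum_i\|\hat Y_i\|^2_{L^2_t}$. Multiplying by $|\xi|$ and integrating in $\xi$ proves the lemma. ∎

Next, using Lemma A.4, define $G_2$ and $g_2$ as the solutions with zero initial data of

$$
\begin{aligned}
\mathcal T_0G_2&=\mathcal L_0G_2+\mathcal KG-[v_1,\mathbf P]g,\\
\mathcal T_0g_2&=\mathcal L_0g_2+\mathcal Kg+\partial_xE\cdot v\mu+\sum_iY_i\psi_i\mu .
\end{aligned}\tag{2.15}
$$

Then $G_1=G-G_2$ and $g_1=g-g_2$ satisfy

$$
\begin{aligned}
\mathcal TG_1&=\mathcal L_0G_1+Q(h,G_1)+R_0,& R_0&=S_0+Q(h,G_2)-Z\cdot\nabla_vG_2,\\
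\mathcal Tg_1&=\mathcal L_0g_1+Q(h,g_1)+R_1,& R_1&=S_1+Q(h,g_2)-Z\cdot\nabla_vg_2 .
\end{aligned}\tag{2.16}
$$

**Lemma 2.7.** *Under (2.1),*

$$
\int_0^T\big(\|G_2\|^2_{\sigma,\mu}+\|g_2\|^2_{\sigma,\mu}\big)dt+\mathcal M[g_2]^2\lesssim X^2,\qquad
\|G_1\|_{\mathcal Z_{\ell+6}}+\|g_1\|_{\mathcal Z_\ell}+\mathcal M[g_1]\lesssim\varrho .
$$

*Proof.* The bound on $G_2$ follows from its Gaussian energy identity, (A.5) and Lemma A.3. Put $d^2=\int_0^T\|g_2\|^2_{\sigma,\mu}dt$. The energy identity for $g_2$ and the duality of $H^{\pm1/2}$ give $d^2\lesssim Xd+X\mathcal M[g_2]$. Lemma 2.6, with $\partial_xE\cdot v\mu$ included in the sum, gives $\mathcal M[g_2]\lesssim d+X$. Hence $d+\mathcal M[g_2]\lesssim X$.

By (2.9), (1.7) and Lemma A.2,

$$
\int_0^T\big(\|R_0\|^2_{*,\ell+6}+\|R_1\|^2_{*,\ell}\big)dt\lesssim X^4 .
$$

Lemma A.4, applied to (2.16) with the weights of Proposition 2.4, yields $\|G_1\|_{\mathcal Z_{\ell+6}}+\|g_1\|_{\mathcal Z_\ell}\lesssim\varrho$. Finally,

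$$
\|\mathcal T_0g_1\|_{*,7}\lesssim\|g_1\|_{\sigma,10}+\|R_1\|_{*,\ell},
$$

so Lemma 2.6 gives $\mathcal M[g_1]\lesssim\varrho$. ∎

**Proof of Proposition 2.5.** In (2.15), write $\mathcal L_0G_2+\mathcal KG=\mathcal LG_2+\mathcal KG_1$, and likewise for $g_2$.

*Step 1. The undifferentiated equation.* Since $\mathbf PG=0$, we have $\mathbf PG_2=-\mathbf PG_1$. Therefore

$$
\langle[v_1,\mathbf P]g,G_2\rangle_\mu=\Big\langle v_1\frac{\mathbf Pg}\mu,G\Big\rangle+O(|g|_5|G_1|_5).
$$

The main term equals the source in (2.10) up to $O(|U||g|_5|G|_5)$. Adding (2.10) to the energy identity for $G_2$ gives

$$
\frac d{dt}\Big(\int e\,dx+\frac12\|G_2\|_\mu^2\Big)-\int\langle\mathcal LG_2,G_2\rangle_\mu dx\lesssim\|G_1\|_5\big(\|G_2\|_{\sigma,\mu}+\mathcal D^{1/2}\big)+X\mathcal D .
$$

*Step 2. The differentiated equation.* By (1.5),

$$
\frac12\frac d{dt}\|\partial_x(E,B)\|^2=-\int\partial_xE\cdot\langle v,g_1+g_2\rangle\,dx .
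$$

The part containing $g_2$ cancels with the linear source in (2.15). Thus

$$
\begin{aligned}
&\frac12\frac d{dt}\Big(\|g_2\|_\mu^2+\|\partial_x(E,B)\|^2\Big)-\int\langle\mathcal Lg_2,g_2\rangle_\mu dx\\
&\qquad\lesssim\|g_1\|_4\|g_2\|_{\sigma,\mu}+\mathcal D^{1/2}\|\langle v,g_1\rangle\|_{H^{1/2}}+X\mathcal D^{1/2}\sum_i\|\langle\psi_i,g_2\rangle\|_{H^{1/2}} .
\end{aligned}
$$

*Step 3. Conclusion.* By Lemma 2.7, the time integrals of both right-hand sides are $O(\varrho X+X^3)=O(\varrho X)$. Also $\mathcal E(0)+\varrho^2\lesssim\varrho X$. The coercivity (A.2) now gives

$$
\sup_{[0,T]}\Big(\|U\|^2+\|(E,B)\|^2_{H^1}+\|(G_2,g_2)\|_\mu^2\Big)+\int_0^T\|(\mathbf I-\mathbf P)(G_2,g_2)\|_{\sigma,\mu}^2dt\lesssim\varrho X .
$$

The proposition follows from Lemma 2.7, the identity $\mathbf PG_2=-\mathbf PG_1$, and (2.2). ∎

### 2.4. Dissipation of the Macroscopic Part and the Field

Call a quantity *negligible* if its absolute value is at most $C\varrho^\alpha X^{2-\alpha}$ for an absolute constant $\alpha\in(0,1]$. Since $\varrho\le2X$, finite sums of negligible quantities are negligible. So is $X^3$, and so is $X\sqrt Y$ whenever $Y\ge0$ is negligible.

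**Proposition 2.8.** *Under (2.1), $\int_0^T\mathcal D\,dt$ is negligible.*

*Proof.* All boundary terms produced below by integration in time are $O(\sup\mathcal E)$, hence negligible by Proposition 2.5. Steps 1–3 and 5 use interaction functionals of the kind found in [10].

*Step 1. Momentum and temperature.* Let $\phi$ be one of

$$
v_1^2-\tfrac13|v|^2,\qquad v_1v_2,\qquad v_1v_3,\qquad v_1(|v|^2-5).
$$

Then $\langle\phi,[v_1,\mathbf P]g\rangle=\partial_xU_\phi$, where $U_\phi=\frac43b_1,\ b_2,\ b_3,\ 5c$ respectively. Testing (2.7) against $\phi$ gives

$$
\partial_xU_\phi=-\partial_t\langle\phi,G\rangle+R_\phi,\qquad\|R_\phi\|\lesssim\|G\|_{\sigma,10}+\|\partial_xG\|_6+X\mathcal D^{1/2}.
$$

By (2.5) and (2.6), $\|\partial_t\partial_xU\|_{H^{-1}}\lesssim\mathcal D^{1/2}$. Multiplying by $\partial_xU_\phi$ and integrating by parts in time, we get

$$
\int_0^T\|\partial_xU_\phi\|^2dt\lesssim\sup\mathcal E+\int_0^T\big(\|\langle\phi,G\rangle\|_{H^1}+\|R_\phi\|\big)\mathcal D^{1/2}dt .
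$$

By Proposition 2.5, $\int_0^T\|\partial_x(b,c)\|^2dt$ is negligible.

*Step 2. Density.* Multiply the equation for $b_1$ in (2.6) by $\partial_xa$ and use $\partial_xE_1=a$. This gives

$$
\begin{aligned}
\|a\|_{H^1}^2={}&-\frac d{dt}\int b_1\partial_xa\,dx+\|\partial_xb_1\|^2-\int\big(\partial_xc+\langle v_1^2,(\mathbf I-\mathbf P)g\rangle\big)\partial_xa\,dx\\
&-\int a\,\partial_x(aE+b\times B)_1\,dx .
\end{aligned}
$$

The last term is $O(X\mathcal D)$ by (2.4) and (2.5). Hence $\int_0^T(\|g\|^2_{\sigma,\ell}+\|\partial_xE_1\|^2)\,dt$ is negligible.

*Step 3. Low frequencies of $E_\perp$.* Multiply the transformed equation for $b_\perp$ by $\xi^2\overline{\hat E_\perp}$. Integrate over $|\xi|\le1$, and by parts in time. Using $|\xi\partial_t\hat E|\le\xi^2|\hat B|+|\xi\hat b|$ and (2.5), we find

$$
\int_0^T\!\!\int_{|\xi|\le1}\xi^2|\hat E_\perp|^2\lesssim\sup\mathcal E+\int_0^T\big(\|\partial_xb\|+\|(\mathbf I-\mathbf P)g\|_4+X\mathcal D^{1/2}\big)\mathcal D^{1/2}dt .
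$$

This is negligible.

*Step 4. High frequencies of $E_\perp$.* Write (2.8) as $\mathcal T_0g=\partial_xE\cdot v\mu+\sum_iY_i\psi_i\mu+R$. Then $\|R\|_{*,7}\lesssim\|g\|_{\sigma,10}+X\mathcal D^{1/2}$. For $|\xi|\ge1$ put

$$
d(t,\xi)=|\hat g|_{\sigma,7}+|\hat R|_{*,7}+|\xi|^{-1/2}\sum_i|\hat Y_i| .
$$

By Step 2 and (2.9), $\int_0^T\!\int_{|\xi|\ge1}d^2$ is negligible.

Fix an even function $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\chi(0)=1$. With $\epsilon=|\xi|^{-1/3}$, define

$$
\phi^\pm=\frac1\epsilon\chi\Big(\frac{v_1\mp1}\epsilon\Big)\chi(|v_\perp|^2)\,v_\perp,\qquad m^\pm=\langle\phi^\pm,\hat g\rangle .
$$

The functions $\phi^\pm$ are supported in $|v|\le3$. Their norms in $L^1$, $L^2$ and $H^1$ are $O(1)$, $O(|\xi|^{1/6})$ and $O(|\xi|^{1/2})$. By symmetry,

$$
\langle\phi^\pm,\widehat{\partial_xE}\cdot v\mu\rangle=\kappa_\xi\,\widehat{\partial_xE_\perp},
$$

with the same $\kappa_\xi\gtrsim1$ for both signs.

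Since $\chi$ is even, $(v_1\mp1)\phi^\pm$ is the $v_1$-derivative of a function supported in $|v|\le3$ whose $L^2$ norm is $O(\epsilon^{3/2})=O(|\xi|^{-1/2})$. Integration by parts gives $|\xi\langle(v_1\mp1)\phi^\pm,\hat g\rangle|\lesssim|\xi|^{1/2}d$. Consequently

$$
(\partial_t\pm i\xi)m^\pm=\kappa_\xi\,\widehat{\partial_xE_\perp}+O(|\xi|^{1/2}d).
$$

By (1.5), $D^\pm=\widehat{\partial_xE_\perp}\pm\widehat{\partial_x^2A}$ satisfies $(\partial_t\pm i\xi)D^\pm=-\widehat{\partial_xb_\perp}=O(d)$. The oscillations cancel in $m^\pm\cdot\overline{D^\pm}$, and so

$$
\frac1{|\xi|}\,\partial_t\sum_\pm m^\pm\cdot\overline{D^\pm}=\frac{2\kappa_\xi}{|\xi|}\big|\widehat{\partial_xE_\perp}\big|^2+O\Big(d\sum_\pm|\xi|^{-1/2}|D^\pm|+d^2\Big).
$$

Now $\int_0^T\!\int_{|\xi|\ge1}|\xi|^{-1}|D^\pm|^2\lesssim X^2$. Integrating and using Steps 2 and 3, we conclude that $\int_0^T\|\partial_xE\|_{H^{-1/2}}^2dt$ is negligible.

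*Step 5. The magnetic field.* By (1.5),

$$
\xi^2|\hat B|^2=-\partial_t\Big(\hat E_\perp\cdot\overline{\widehat{\partial_x^2A}}\Big)+\xi^2|\hat E_\perp|^2-\hat b_\perp\cdot\overline{\widehat{\partial_x^2A}} .
$$

Multiplying by $\xi^2\langle\xi\rangle^{-3}$ and integrating gives

$$
\int_0^T\|\partial_x^2B\|^2_{H^{-3/2}}dt\lesssim\sup\mathcal E+\int_0^T\big(\|\partial_xE\|^2_{H^{-1/2}}+\|\partial_xb\|\mathcal D^{1/2}\big)dt .
$$

This is negligible, and all terms of $\mathcal D$ have been treated. ∎

### 2.5. Estimate of the Vector Potential

**Proposition 2.9.** *Under (2.1), for $0\le t\le T$ and with $\tau=1+t-s$,*

$$
\begin{aligned}
\|A(t)-K(1+t)*A_0\|_{L^\infty}\lesssim{}&\mathfrak m(t)+X(1+t)^{-1/8}\\
&+\int_0^t\Big(\tau^{-3/8}\mathfrak m\mathcal D^{1/2}+\tau^{-5/8}\mathcal D^{1/2}+X\tau^{-7/8}\mathfrak m+\tau^{-3/2}\mathfrak m\Big)ds,
\end{aligned}\tag{2.17}
$$

*where $\mathfrak m$ and $\mathcal D$ in the integral are evaluated at $s$.*

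*Proof.* We denote the running time by $s$.

*Step 1. The conservation law.* Put $w=u_\perp+A$ and $\Pi=\langle v_1v_\perp,G\rangle$. The function $v_\perp+A$ is a collision invariant annihilated by $\mathcal T$. Testing (1.1) against it gives

$$
\partial_s(nw)+\partial_x(b_1w+\Pi)=0. \tag{2.18}
$$

Let $\zeta=(0,\zeta_2,\zeta_3)$ be given by Lemma A.5. Testing (2.7) against $\zeta$ yields

$$
\Pi=-\nu\partial_xb_\perp-\partial_s\Xi-\partial_x\Xi'+\mathcal R, \tag{2.19}
$$

where

$$
\Xi=\langle\zeta,G\rangle,\qquad\Xi'=\langle v_1\zeta,G\rangle,\qquad\mathcal R=\langle\zeta,\,Q(h,G)-Z\cdot\nabla_vG+S_0\rangle .
$$

By (2.9) and Lemmas A.2 and A.5,

$$
\|(\Pi,\Xi,\Xi')\|\lesssim\min(X,\mathcal D^{1/2}),\qquad|\Xi|\lesssim\mathfrak m,\qquad\|\mathcal R\|\lesssim\mathfrak m\mathcal D^{1/2}.
$$

*Step 2. The test functions.* The coordinate $z=x+E_1(s,x)$ satisfies $\partial_xz=n\approx1$ and $\partial_sz=-b_1$. Fix $x_0$, put $z_0=z(t,x_0)$, and define

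$$
\phi_j(s,x)=(\partial_z^jK)\big(\tau,z(s,x)-z_0\big).
$$

Then

$$
\partial_x\phi_j=n\phi_{j+1},\qquad\partial_s\phi_j=\nu\phi_{j+4}-b_1\phi_{j+1},\qquad\|\phi_j\|_{L^1}\lesssim\tau^{-j/4},\qquad\|\phi_j\|\lesssim\tau^{-(2j+1)/8}.
$$

When (2.18) is tested against $\phi_0$, the convection terms cancel:

$$
\frac d{ds}\int nw\phi_0\,dx=\int\big(-\nu\phi_3\partial_xw+n\phi_1\Pi\big)dx .
$$

Write $n\Pi=a\Pi+\Pi$ and insert (2.19) in the second summand. Since $b_\perp=-\partial_sE_\perp-\partial_x^2A$,

$$
-\int\phi_1\partial_xb_\perp=\int a\phi_2b_\perp-\frac d{ds}\int\phi_2E_\perp+\int(\nu\phi_6-b_1\phi_3)E_\perp+\int n\phi_3\partial_xA .
$$

The leading terms in $\partial_xA$ cancel, and we arrive at

$$
\begin{aligned}
\frac d{ds}\int\big(nw\phi_0+\phi_1\Xi+\nu\phi_2E_\perp\big)dx=\int\Big\{&\phi_1(a\Pi+\mathcal R)+\phi_2(n\Xi'-b_1\Xi+\nu ab_\perp)\\
&+\nu\phi_3(a\partial_xA-\partial_xu_\perp)+\nu\phi_5\Xi\\
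&-\nu\phi_3b_1E_\perp+\nu^2\phi_6E_\perp\Big\}dx .
\end{aligned}\tag{2.20}
$$

The first term on the right is $O(\tau^{-3/8}\mathfrak m\mathcal D^{1/2})$. By (2.4), the next three are $O(\tau^{-5/8}\mathcal D^{1/2})$. The last two are $O(X\tau^{-7/8}\mathfrak m)$ and $O(\tau^{-3/2}\mathfrak m)$.

*Step 3. The endpoint values.* At $s=t$ we have $\int n\phi_0\,dx=1$ and $|w(t,x)-A(t,x_0)|\lesssim\mathfrak m(t)(1+|x-x_0|)$. The integral on the left of (2.20) is therefore $A(t,x_0)+O(\mathfrak m(t))$.

At $s=0$, change variables from $x$ to $z$ and use $|A_0(x)-A_0(z)|\lesssim X|E_{0,1}(x)|$. Since $u$, $\Xi$ and $E$ are $O(X)$ in $L^2$, the integral equals

$$
(K(1+t)*A_0)(z_0)+O\big(X(1+t)^{-1/8}\big).
$$

Finally, $K(1+t)*A_0$ has Lipschitz constant $O(X)$, and $|z_0-x_0|\le\mathfrak m(t)$. Integrating (2.20) proves (2.17). ∎

**Proof of Proposition 2.1.** By Propositions 2.5 and 2.8, $X^2\le C\varrho^\alpha X^{2-\alpha}$. Hence $X\lesssim\mathcal E(0)^{1/2}+X^2$, and the last term is absorbed for small $\delta_0$.

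By (2.3), $\mathfrak m\lesssim X$ and $\|\mathfrak m\|_{L^5(0,T)}\lesssim N$. On $(1,\infty)$,

$$
\tau^{-3/8}\in L^{10/3},\qquad\tau^{-5/8}\in L^2,\qquad\tau^{-7/8}\in L^{5/4},\qquad\tau^{-3/2}\in L^1. \tag{2.21}
$$

Hölder's inequality thus bounds the right-hand side of (2.17) by $CNX$. Since $\|K(1+t)\|_{L^1}=\|K(1)\|_{L^1}$, the proof is complete. ∎

## 3. Global Existence

### 3.1. Local Existence

**Proposition 3.1.** *There are $\delta_*,T_*>0$, depending only on $\ell$, such that all data satisfying (1.2) and $\mathcal E(0)\le\delta_*^2$ generate a solution on $[0,T_*]$. If a solution on $[0,T]$ satisfies $\sup\mathcal E\le\delta_*^2$, it is the only solution with its data, and $F_0\ge0$ implies $F\ge0$.*

*Proof. Step 1. The iteration.* Put

$$
\mathcal N=\|h\|_{\mathcal Z_{\ell+6}}+\|\partial_xh\|_{\mathcal Z_\ell}+\sup_t\|(E,B)\|_{H^1}.
$$

As in Lemma 2.2,

$$
\int_0^T\sup_x|h|^2_{\sigma,\ell+3}\,dt\lesssim\mathcal N^2. \tag{3.1}
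$$

Let $T\le1$, and let $(\bar h,\bar E,\bar B)$ have norm $\bar{\mathcal N}\le C_*\delta_*$; continuity in time is not required of it. With the given data, solve the Maxwell evolution equations with current $\langle v,\bar h\rangle$, and, by Lemma A.4,

$$
\mathcal T_0h+\bar Z\cdot\nabla_vh=\mathcal L_0h+Q(\bar h,h)+\mathcal K\bar h+\bar E\cdot v\mu .
$$

The derivative $\partial_xh$ solves the same linear equation with the source

$$
\mathcal K\partial_x\bar h+\partial_x\bar E\cdot v\mu+Q(\partial_x\bar h,h)-\partial_x\bar Z\cdot\nabla_vh .
$$

Lemma A.4 with $\Theta=0$, Lemma A.2 and (3.1) give

$$
\mathcal N\le C\big(\delta_*+\sqrt T\,\bar{\mathcal N}+\bar{\mathcal N}\mathcal N\big).
$$

To justify this estimate, first mollify the barred functions in $x$. Difference quotients then show that $\partial_xh\in\mathcal Z_\ell$. The last term can be absorbed, and the resulting bound passes to the weak limit. For $C_*$ large and then $\delta_*,T_*$ small, the iteration preserves the ball of radius $C_*\delta_*$. Its images are continuous in time by Lemma A.4.

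*Step 2. Contraction and uniqueness.* Let $\Delta$ denote the difference of two iterates, the second marked by a prime. Then $\Delta h$ solves the linear equation with the source

$$
\mathcal K\Delta\bar h+\Delta\bar E\cdot v\mu+Q(\Delta\bar h,h')-\Delta\bar Z\cdot\nabla_vh' .
$$

Therefore

$$
\|\Delta h\|^2_{\mathcal Z_\ell}+\sup_t\|\Delta(E,B)\|^2\lesssim\int_0^T\Big(1+\sup_x|h'|^2_{\sigma,\ell+3}\Big)\Big(\|\Delta\bar h\|_\ell^2+\|\Delta(\bar E,\bar B)\|^2\Big)dt .
$$

By (3.1), the iteration is a contraction in this weaker norm if $\delta_*$ and $T_*$ are small. The ball is complete for that norm by weak lower semicontinuity. The fixed point solves (1.1), since the continuity equation propagates (1.2). The same inequality and Gronwall's lemma give uniqueness, and only the unprimed solution needs to be small.

*Step 3. Positivity.* The negative part satisfies $F_-\le|h|$. Since $\mu\le|h|$ on $\{F<0\}$, also $|F_-|_{\sigma,\ell}\lesssim|h|_{\sigma,\ell+1}$. Test $\mathcal TF=Q(\mu+h,F)$ against $-r^{2\ell}F_-$, with the regularization used in Lemma A.4. Lemmas A.2 and A.3 give $\frac d{dt}\|F_-\|^2_\ell\lesssim\|F_-\|_\ell^2$. Hence $F_-=0$ if $F_0\ge0$. ∎

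### 3.2. Proof of Global Existence

**Proof of Theorem 1.1.** Take $N=\|K(1)\|_{L^1}N_0+2$ and $\delta_0=\delta_0(\ell,N)\le\delta_*$. For small $\delta$, Proposition 3.1 gives a local solution, and (2.1) holds for a short time. As long as (2.1) holds, Proposition 2.1 gives

$$
X\le C\delta\le\delta_0/2,\qquad\|A\|_{L^\infty}\le N-2+CN\delta\le N-1,
$$

provided $\delta$ is small in terms of $\ell$ and $N_0$. Both quantities in (2.1) are continuous in $T$, so (2.1) persists on the whole interval of existence. Proposition 3.1 then extends the solution in steps of length $T_*$. It also gives uniqueness and positivity, and (1.8) follows from Proposition 2.1. ∎

## 4. Large-Time Behavior

**Proof of Theorem 1.2.** By (2.3) and (1.8), $\mathfrak m\in L^5(0,\infty)$. The function $(U,E,B)$ is bounded in $H^1$, and its time derivative is bounded in $L^2$ by (1.5) and (2.6). It is therefore uniformly continuous with values in $L^\infty$, and so $\|(U,E,B)(t)\|_{L^\infty}\to0$.

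Apply Lemma A.4 to (2.7) on $[s,t]$, with $k=\ell$ and $\Theta=0$, and average over $s\in[t-1,t]$. Since $\|G\|^2_\ell\le\mathcal D$, this gives

$$
\|G(t)\|_\ell^2\lesssim\int_{t-1}^t\mathcal D\,ds\to0 .
$$

Hence $\sup_x|G|_\ell^2\le2\|G\|_\ell\|\partial_xG\|_\ell\to0$, and $\mathfrak m(t)\to0$.

For $1<p<\infty$, the convolution of an $L^p$ function with an $L^{p'}$ function tends to zero at infinity. We have $\mathfrak m\mathcal D^{1/2}\in L^{10/7}$, $\mathcal D^{1/2}\in L^2$ and $\mathfrak m\in L^5$. By (2.21) and $\tau^{-3/2}\le\tau^{-7/8}$, the right-hand side of (2.17) tends to zero. By scaling, $\|K(1+t)-K(t)\|_{L^1}\to0$. This proves (1.9).

If $B_0\in L^1$, then $A_0$ differs from the step function $A_-\mathbf 1_{x<0}+A_+\mathbf 1_{x>0}$ by a bounded function vanishing at $\pm\infty$. The convolution of that difference with $K(t)$ tends to zero uniformly, which gives (1.10). ∎

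## Appendix

We first recall two known facts, from Degond–Lemou [8] and Guo [17].

**Lemma A.1.** *We have $\beta_\mu=-\sigma v=-\lambda_1(v)v$ with $\lambda_1\approx r^{-3}$, and*

$$
\sigma\omega\cdot\omega\approx r^{-3}\big(|\omega|^2+|v\times\omega|^2\big),\qquad\omega\in\mathbb R^3. \tag{A.1}
$$

*The operator $\mathcal L$ is symmetric for $\langle\cdot,\cdot\rangle_\mu$, vanishes on the range of $\mathbf P$, and satisfies*

$$
-\langle\mathcal Lf,f\rangle_\mu\gtrsim|(\mathbf I-\mathbf P)f|^2_{\sigma,\mu}. \tag{A.2}
$$

Since $\nabla_v\cdot\beta_f=-8\pi f$, integration by parts shows that, for compactly supported $w$ or $\phi$, the quantity $\langle Q(f,\phi),w\phi\rangle$ equals

$$
\mathcal Q_w(f;\phi)=-\int(\Phi*f)\nabla_v\phi\cdot\nabla_v(w\phi)\,dv+\frac12\int\big(\beta_f\cdot\nabla_vw+8\pi fw\big)\phi^2dv .
$$

The next two lemmas are close to estimates in [6]. We include the proofs because we need non-radial weights.

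**Lemma A.2.** *If $|w|+r|\nabla_vw|\le\kappa r^{2k}$, then*

$$
|\mathcal Q_w(f;\phi)|\lesssim\kappa|f|_4|\phi|^2_{\sigma,k}. \tag{A.3}
$$

*Moreover,*

$$
|Q(f,\phi)|_{*,k}\lesssim|f|_4|\phi|_{\sigma,k+1},\qquad|Z\cdot\nabla_v\phi|_{*,k}\lesssim|(E,B)|\,|\phi|_{\sigma,k+3}, \tag{A.4}
$$

$$
|r\,\mathcal Kf|_\mu\lesssim|f|_4. \tag{A.5}
$$

*Proof.* Let $z=v-v_*$. We have $\Phi(z)\omega\cdot\omega=|z\times\omega|^2/|z|^3$ and $z\times v=z\times v_*$. Splitting $\omega$ into its parts parallel and orthogonal to $v$, and using (A.1), we get

$$
\Phi(z)\omega\cdot\omega\lesssim r|z|^{-1}\langle v_*\rangle^2\,\sigma\omega\cdot\omega .
$$

By the Cauchy–Schwarz inequality, $\int|z|^{-1}\langle v_*\rangle^2|f(v_*)|\,dv_*\lesssim r^{-1}|f|_4$. Hence

$$
|(\Phi*f)\omega\cdot\omega'|\lesssim|f|_4\,|\sigma^{1/2}\omega|\,|\sigma^{1/2}\omega'| .
$$

Together with $\sigma\lesssim r^{-1}$, this bounds the diffusion terms in (A.3) and (A.4).

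Next, $r^2|\beta_f|\lesssim\|r^2f\|_{L^1}+|\cdot|^{-2}*(r^2|f|)$. The Hardy–Littlewood–Sobolev inequality bounds the last term in $L^6$ by $C|f|_2$. Thus

$$
\int r^2|\beta_f||\phi_1||\phi_2|\,dv\lesssim|f|_4\|\phi_1\|_{H^1_v}\|\phi_2\|_{L^2_v},\qquad\int r^3|f|\phi_1^2\,dv\lesssim|f|_3\|\phi_1\|^2_{H^1_v}.
$$

For (A.3), take $\phi_1=\phi_2=r^{k-3/2}\phi$. For (A.4), with a test function $\phi'$, take $\phi_1=r^{k-1/2}\phi$ and $\phi_2=r^{-k-3/2}|\nabla_v(r^{2k}\phi')|$.

The Lorentz bound follows from $|\nabla_v\phi|+|v\times\nabla_v\phi|\lesssim r^{3/2}|\sigma^{1/2}\nabla_v\phi|$. Finally, (A.5) follows from $Q(f,\mu)=(\Phi*f):\nabla_v^2\mu+8\pi f\mu$. ∎

**Lemma A.3.** *There is $\Lambda=\Lambda(\ell)$ such that, for $k\in\{6,\ell,\ell+6\}$,*

$$
-\mathcal Q_{r^{2k}}(\mu;f)+\Lambda\int\mu r^{2k}f^2dv\gtrsim|f|^2_{\sigma,k},\qquad-\langle\mathcal L_0f,f\rangle_\mu\approx|f|^2_{\sigma,\mu}.
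$$

*Proof.* By Lemma A.1 and Young's inequality,

$$
-\mathcal Q_{r^{2k}}(\mu;f)\ge\int r^{2k}\Big[\frac12\sigma\nabla_vf\cdot\nabla_vf+\Big(\lambda_1|v|^2\Big(\frac k{r^2}-\frac{2k^2}{r^4}\Big)-4\pi\mu\Big)f^2\Big]dv .
$$

The coefficient of $f^2$ in the bracket is $\gtrsim r^{-3}$ for large $r$. Similarly,

$$
-\langle\mathcal L_0f,f\rangle_\mu=\int\Big[\sigma\nabla_v\tilde f\cdot\nabla_v\tilde f+\Big(\frac14\lambda_1|v|^2+(\Lambda-4\pi)\mu\Big)\tilde f^2\Big]dv .
$$

Both claims follow for large $\Lambda$. ∎

We shall use the following theorem of Lions [24]. Let $\mathcal H$ be a Hilbert space and $\mathcal V\subset\mathcal H$ a subspace with a norm at least as strong. Let $\mathfrak b$ be a bilinear form on $\mathcal H\times\mathcal V$, continuous in its first argument, with $\mathfrak b(\phi,\phi)\gtrsim\|\phi\|^2_{\mathcal V}$. Then every continuous linear functional on $\mathcal V$ equals $\mathfrak b(f,\cdot)$ for some $f\in\mathcal H$. Its application to kinetic equations follows Degond [7].

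**Lemma A.4.** *There is $\eta_0=\eta_0(\ell)>0$ with the following property. Let $k\in\{\ell,\ell+6\}$, and let $h,E,B$ be given functions with $\sup_{t,x}|h|_4\le\eta_0$ and $E,B\in L^\infty_{t,x}$. If $\|f_0\|_k^2+\int_0^T\|R\|^2_{*,k}dt<\infty$, then*

$$
\mathcal Tf=\mathcal L_0f+Q(h,f)+R,\qquad f(0)=f_0
$$

*has a unique solution in $\mathcal Z_k$. Suppose that $W=r^{2k}e^\Theta$, with $\Theta$ Lipschitz for bounded $v$, satisfies*

$$
|\Theta|+r|\nabla_v\Theta|\le\eta_0,\qquad\mathcal TW\le(\eta_0r^{-3}+\gamma(t))W,\qquad 0\le\gamma\in L^1(0,T).
$$

*Then*

$$
\|f\|^2_{\mathcal Z_k}\lesssim e^{\int_0^T\gamma\,dt}\Big(\|f_0\|_k^2+\int_0^T\|R\|^2_{*,k}\,dt\Big). \tag{A.6}
$$

*One may always take $\Theta=0$ and $\gamma=2k\|E\|_{L^\infty}$.*

*Likewise, if $\int_0^T\|rS\|_\mu^2dt<\infty$, then $\mathcal T_0f=\mathcal L_0f+S$, $f(0)=0$, has a solution which is continuous for $\|\cdot\|_\mu$ and square integrable for $\|\cdot\|_{\sigma,\mu}$. It satisfies $\frac12\frac d{dt}\|f\|_\mu^2=\int\langle\mathcal L_0f+S,f\rangle_\mu dx$.*

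*Proof.* Test the equation for $e^{-C't}f$ against $r^{2k}\phi$, with $\phi\in C_c^\infty([0,T)\times\mathbb R\times\mathbb R^3)$. For $C'$ large, the resulting form is coercive by (A.3) and Lemma A.3. Lions' theorem gives a solution with $\int_0^T(\|f\|_k^2+\|f\|^2_{\sigma,k})\,dt<\infty$.

For any such solution, $f\in L^2_{t,x}H^1_v$ and $\mathcal T_0f\in L^2_{t,x}H^{-1}_v$ locally in $v$. Mollification in $(t,x)$ commutes with $\mathcal T_0$ and converges in these norms. Hence $f$ is continuous in time with values in $L^2_xL^2_{v,\rm loc}$. For bounded Lipschitz $w(t,x,v)$ of compact support in $v$, we also obtain

$$
\frac12\frac d{dt}\iint wf^2=\frac12\iint(\mathcal Tw)f^2-\Lambda\iint\mu wf^2+\int\Big(\mathcal Q_w(\mu+h;f)+\langle R,wf\rangle\Big)dx .
$$

Take $w=W\chi_j^2$, where $\chi_j$ is a radial cutoff at $|v|\approx j$, so that $\mathcal T\chi_j=O(|E|/j)$. Insert the upper bound for $\mathcal TW$ and let $j\to\infty$. Apply Lemma A.3 to the weight $r^{2k}$, and (A.3) to $\mathcal Q_{W-r^{2k}}(\mu;f)$ and $\mathcal Q_W(h;f)$. For some $c_0=c_0(\ell)>0$ this gives, in integrated form,

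$$
\frac d{dt}\iint Wf^2+(c_0-C\eta_0)\|f\|^2_{\sigma,k}\le\gamma\iint Wf^2+C\|R\|_{*,k}\|f\|_{\sigma,k}.
$$

For small $\eta_0$, (A.6) and uniqueness follow. The identity with $w=r^{2k}(\chi_j-\chi_{j'})^2$ shows that $\chi_jf$ converges for $\|\cdot\|_k$ uniformly in time. Hence $f\in\mathcal Z_k$.

The Gaussian statement is proved in the same way, with the weight $\mu^{-1}$ and the second part of Lemma A.3. ∎

The last lemma provides the Chapman–Enskog functions for the shear stress, with polynomial bounds.

**Lemma A.5.** *For $j=2,3$ there is $\zeta_j(v)$ such that*

$$
|\langle\zeta_j,R\rangle|\lesssim|R|_{*,6},\qquad|\langle\zeta_j,f\rangle|+|\langle v_1\zeta_j,f\rangle|\lesssim|f|_{17/2}.
$$

*Moreover, whenever $|f|_{\sigma,7}<\infty$,*

$$
\langle\zeta_j,\mathcal Lf\rangle=-\langle v_1v_j,f\rangle,\qquad\langle\zeta_j,[v_1,\mathbf P]f\rangle=\nu\langle v_j,f\rangle,\qquad\nu:=\langle\zeta_2,v_1v_2\mu\rangle>0 .
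$$

*Proof.* By (A.2) and the Lax–Milgram theorem, there is a unique $\zeta_j$ with

$$
|\mu\zeta_j|_{\sigma,\mu}<\infty,\qquad\mathbf P(\mu\zeta_j)=0,\qquad\mathcal L(\mu\zeta_j)=-v_1v_j\mu .
$$

For $f\in C_c^\infty$, symmetry and (A.5) give

$$
\langle\zeta_j,\mathcal L_0f\rangle=-\langle v_1v_j,f\rangle-\langle\zeta_j,\mathcal Kf\rangle=O(|f|_4)=O(|f|_{\sigma,6}).
$$

By Lions' theorem and Lemma A.3, there is $\zeta'$ with $|r^{-12}\zeta'|_{\sigma,6}<\infty$ such that $\langle\zeta'-\zeta_j,\mathcal L_0f\rangle=0$ for all $f\in C_c^\infty$. The function $\mu(\zeta'-\zeta_j)$ has finite $|\cdot|_{\sigma,\mu}$ norm. For that norm, the form of $-\mathcal L_0$ is symmetric, bounded and coercive, so $\zeta'=\zeta_j$.

This gives the first bound and $r^{-15/2}\zeta_j\in L^2$, hence also the second bound. The first identity extends from $C_c^\infty$ by density and (A.4).

Since $\mathcal L$ commutes with orthogonal maps, $\zeta_j$ has the parities of $v_1v_j$, and $\zeta_3$ is obtained from $\zeta_2$ by exchanging $v_2$ and $v_3$. Together with $\mathbf P(\mu\zeta_j)=0$, this gives the second identity. Finally, $\nu=-\langle\mathcal L(\mu\zeta_2),\mu\zeta_2\rangle_\mu>0$ by (A.2). ∎

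## References

[1] S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, *Invent. Math.* 145 (2001).

[2] F. Bouchut, Hypoelliptic regularity in kinetic equations, *J. Math. Pures Appl.* 81 (2002).

[3] F. Bouchut and L. Desvillettes, Averaging lemmas without time Fourier transform and application to discretized kinetic equations, *Proc. Roy. Soc. Edinburgh Sect. A* 129 (1999).

[4] R. E. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, *Comm. Pure Appl. Math.* 33 (1980).

[5] C. Cao, D. Deng and X. Li, The Vlasov–Maxwell–Boltzmann/Landau system with polynomial perturbation near Maxwellian, arXiv:2312.15510.

[6] K. Carrapatoso and S. Mischler, Landau equation for very soft and Coulomb potentials near Maxwellians, *Ann. PDE* 3 (2017).

[7] P. Degond, Global existence of smooth solutions for the Vlasov–Fokker–Planck equation in 1 and 2 space dimensions, *Ann. Sci. École Norm. Sup.* 19 (1986).

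[8] P. Degond and M. Lemou, Dispersion relations for the linearized Fokker–Planck equation, *Arch. Ration. Mech. Anal.* 138 (1997).

[9] H. Dreicer, Electron and ion runaway in a fully ionized gas I, *Phys. Rev.* 115 (1959).

[10] R. Duan, Dissipative property of the Vlasov–Maxwell–Boltzmann system with a uniform ionic background, *SIAM J. Math. Anal.* 43 (2011).

[11] R. Duan, Global smooth dynamics of a fully ionized plasma with long-range collisions, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 31 (2014).

[12] R. Duan, D. Yang and H. Yu, Asymptotics toward viscous contact waves for solutions of the Landau equation, arXiv:2103.12929.

[13] R. Duan, D. Yang and H. Yu, Global quasineutral Euler limit for the Vlasov–Poisson–Landau system with rarefaction waves, arXiv:2212.07654.

[14] R. Duan, T. Yang and H. Zhao, Global solutions to the Vlasov–Poisson–Landau system, arXiv:1112.3261.

[15] R. Glassey and J. Schaeffer, On the "one and one-half dimensional" relativistic Vlasov–Maxwell system, *Math. Methods Appl. Sci.* 13 (1990).

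[16] J. Glimm, Solutions in the large for nonlinear hyperbolic systems of equations, *Comm. Pure Appl. Math.* 18 (1965).

[17] Y. Guo, The Landau equation in a periodic box, *Comm. Math. Phys.* 231 (2002).

[18] Y. Guo, The Vlasov–Maxwell–Boltzmann system near Maxwellians, *Invent. Math.* 153 (2003).

[19] Y. Guo, The Vlasov–Poisson–Landau system in a periodic box, *J. Amer. Math. Soc.* 25 (2012).

[20] L.-B. He, R. M. Höfer, J. Ji and R. Winter, Runaway avalanches in plasmas with external electric fields: spatially inhomogeneous case in a perturbation framework, arXiv:2605.14520.

[21] Y. Lei and H. Zhao, Negative Sobolev spaces and the two-species Vlasov–Maxwell–Landau system in the whole space, *J. Funct. Anal.* 267 (2014).

[22] H.-L. Li, T. Yang and M. Zhong, Spectrum structure and behaviors of the Vlasov–Maxwell–Boltzmann systems, *SIAM J. Math. Anal.* 48 (2016).

[23] H.-L. Li, T. Yang and M. Zhong, Green's function and pointwise behavior of the one-dimensional Vlasov–Maxwell–Boltzmann system, arXiv:2207.01776.

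[24] J.-L. Lions, *Équations différentielles opérationnelles et problèmes aux limites*, Springer, 1961.

[25] S. Liu, Y. Xu and F. Zhou, Global dynamics and the diffusive limit of the one-species non-cutoff Vlasov–Maxwell–Boltzmann system, arXiv:2611.19239.

[26] T.-P. Liu, T. Yang and S.-H. Yu, Energy method for Boltzmann equation, *Phys. D* 188 (2004).

[27] G. Wang, L. Xu, T. Yang and M. Zhong, Hydrodynamic limit of rarefaction wave for the Vlasov–Maxwell–Landau system with Coulomb potential, arXiv:2602.21506.

[28] Y. Wang, The two-species Vlasov–Maxwell–Landau system in $\mathbb R^3$, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 32 (2015).

[29] W. Wu, F. Zhou, W. Gong and Y. Xu, Diffusive limit of the one-species Vlasov–Maxwell–Boltzmann system for cutoff hard potentials, arXiv preprint (2024).
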